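\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{subcor}[subsubsection]{Corollary}
\newtheorem{sublem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{subrem}[subsubsection]{Remark}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{A short proof of Greenberg's theorem\\ for general valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Moret-Bailly's strong approximation
theorem over Henselian valuation rings of any rank and any characteristic.
The ideal of a maximal counterexample is shown to be prime, with separable
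function field, and Hensel's lemma in one variable then gives a contradiction.
Neither ultraproducts nor finite extensions of the valued field are needed.

\smallskip\noindent
{\slshape 2020 Mathematics Subject Classification:} 13B40, 13F30, 13J15, 14G27.
\end{abstract}

\section{Introduction}

\subsection{Notations}
Let $K$ be a field with a nontrivial valuation $v:K\to\Gamma\cup\{\infty\}$,
where $\Gamma$ is any totally ordered abelian group. We write $R$ for the
valuation ring, $\wh R\subset\wh K$ for the completions, and $\Gamma^+$ for the
set of nonnegative elements of $\Gamma$. For $\alpha\in\Gamma^+$, let
$R_\alpha$ be the quotient of $R$ by the ideal $\{a\in R\mid v(a)\geq\alpha\}$.
The valuation of a finite tuple is the minimum of the valuations of its entries.

The purpose of this note is to give a simple proof of the following result of
Moret-Bailly \cite[Theorem 1.2]{MB}.

\begin{thm}[strong approximation]\label{main}
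Suppose that $R$ is Henselian and that the extension $\wh K/K$ is separable.
For every $R$-scheme $X$ of finite type, there are an integer $N\geq1$ and an
element $\delta\in\Gamma^+$ such that, for all $\alpha\in\Gamma^+$,
\[
\operatorname{Im}\bigl(X(R_{N\alpha+\delta})\to X(R_\alpha)\bigr)
=\operatorname{Im}\bigl(X(R)\to X(R_\alpha)\bigr).
\]
\end{thm}

\begin{subcor}\label{cor}
Under the same hypotheses, $X(R)$ and $X(\wh R)$ have the same image in each
$X(R_\alpha)$, and $X(R)$ is nonempty as soon as all the sets $X(R_\alpha)$ are.
\end{subcor}

\begin{proof}
For the first assertion, reduce an $\wh R$-point to $R_{N\alpha+\delta}$.
For the second, take $\alpha=0$ in the theorem.
\end{proof}

These are the weak approximation property and the infinitesimal Hasse principle
of \cite{MB}. The latter is the source of the closed image theorem for proper
morphisms \cite[Theorem 1.3]{MB}.

\begin{subrem}
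In \cite{MB} the scheme $X$ is finitely presented; allowing finite type costs
nothing. The assumption $\Gamma\neq0$ is tacit in \cite{MB} and explicit in
\cite{GGMB}. It is necessary: if $\Gamma=0$, the only $R_\alpha$ is the zero
ring, and the statement fails for $X=\emptyset$.
\end{subrem}

\subsection{Related results}
For discrete valuations, Theorem \ref{main} is due to Greenberg \cite{Gr}; see
also the survey \cite[\S3]{Ro}. He argues by induction on the dimension, and
reduces to an integral variety. If this variety is generically smooth, an
approximate solution is either close to a smaller variety, or can be corrected
by Newton's lemma in several variables. If it is not, he passes to a finite
purely inseparable extension of $K$ and uses the finiteness of the integral
closure of $R$ there. This finiteness fails for general valuation rings. It is
observed in \cite{MB} that Greenberg's argument carries over to valuations of
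height one in characteristic zero.

The only earlier proof of the general case that we know is that of \cite{MB},
which follows the method of Becker, Denef, Lipshitz and van den Dries
\cite{BDLD}. It compares the points of a scheme in an ultraproduct with its
points in the factors, forms quotients of an ultrapower of $R$ by means of
convex subgroups, proves that their fraction fields are separable over $K$ by
studying the finite extensions of $\wh K$, and lifts points from these quotients
to the ultrapower.

We return to Greenberg's induction, in the form of a maximal counterexample.
The point is that the ideal of such a counterexample can be recognized from the
size of polynomials at the approximate solutions (Lemma \ref{dichotomy}). It
follows in a few lines that this ideal is prime and that its function field is
separable, so the inseparable case never has to be solved. Apart from the
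Noetherian property of polynomial rings over a field, we use only Hensel's lemma
in one variable and two textbook facts on separable extensions.

Several ingredients are borrowed. The induction, and the use of a polynomial to
discard unwanted irreducible components, are in the spirit of \cite{Gr}. The
idea of deriving separability from a comparison of norms is Moret-Bailly's
\cite[\S3]{MB}. Our Proposition \ref{powers} is an instance of the classical
equivalence of norms over a complete field \cite[VI, \S5, no.~2]{Bo}, and we
prove it by the classical argument. Lifting by Hensel's lemma over a separating
transcendence basis comes from \cite[Lemma 2.2]{BDLD}. No result from these
sources is assumed below.

\subsection{Organization of the paper}
In Section \ref{sec:basic} we translate the theorem into a statement on
polynomial systems, state two auxiliary propositions, and deduce the theorem
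from them. Proposition \ref{powers} is the only place where the separability of
$\wh K$ is used, and Proposition \ref{lifting} is the only place where $R$ needs
to be Henselian. Both are proved in Section \ref{sec:proofs}.

\section{Basic constructions}\label{sec:basic}

\subsection{Gauges and good systems}\label{gauges}
A \emph{gauge} is a function $\lambda:\Gamma^+\to\Gamma^+$ of the form
$\lambda(\alpha)=N\alpha+\delta$, with $N\geq1$ an integer and
$\delta\in\Gamma^+$. Every gauge satisfies $\lambda(\alpha)\geq\alpha$. The sum
of two gauges is a gauge, and so is the sum of a gauge and a constant in
$\Gamma^+$.

Let $T=(T_1,\dots,T_n)$. A \emph{system} is a finite tuple $f$ of elements of
$K[T]$. For a gauge $\lambda$, let $E(f,\lambda)$ be the set of pairs
$(x,\alpha)\in R^n\times\Gamma^+$ such that
\[
v(f(x))\geq\lambda(\alpha),\quad\text{but $f$ has no zero $y\in R^n$ with }
v(y-x)\geq\alpha .
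\]
This set shrinks as $\lambda$ grows. We call $f$ \emph{good} if $E(f,\lambda)$
is empty for some $\lambda$, and \emph{bad} otherwise.

\begin{sublem}\label{reduction}
If all systems are good, the conclusion of Theorem \ref{main} holds.
\end{sublem}

\begin{proof}
Cover $X$ by finitely many affine open subschemes
$U_k=\Spec(R[T]/\mathfrak a_k)$. Choose a system $f^{(k)}$ of elements of
$\mathfrak a_k$ which generates $\mathfrak a_kK[T]$. Its zeros in $R^n$ are the
points of $U_k(R)$. Take a gauge $\lambda(\alpha)=N\alpha+\delta$, with
$\delta>0$, for which all the sets $E(f^{(k)},\lambda)$ are empty.

The ring $R_{\lambda(\alpha)}$ is local, so any $\xi\in X(R_{\lambda(\alpha)})$
factors through some $U_k$. Lifting its coordinates gives $x\in R^n$ with
$v(f^{(k)}(x))\geq\lambda(\alpha)$. Hence there is $y\in U_k(R)$ with
$v(y-x)\geq\alpha$, and $y$ has the same image as $\xi$ in $X(R_\alpha)$. This
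gives one inclusion, and the other is obvious.
\end{proof}

\subsection{Separable extensions}
We need two standard facts about a field extension $F/K$, both due to Mac Lane
(see \cite[VIII, \S4]{La} or \cite[II, \S\S13 and 15]{ZS}). In characteristic
zero every extension is separable, and only the second fact is relevant.
\begin{itemize}
\item[(S1)] In characteristic $p>0$, the extension $F/K$ is separable if and
only if elements of $K$ which are linearly independent over $K^p$ remain so
over $F^p$. (This is the linear disjointness of $F$ and $K^{1/p}$ over $K$,
transported by Frobenius.)
\item[(S2)] If $F=K(t_1,\dots,t_n)$ is separable over $K$, the $t_i$ can be
renumbered so that, for some $d$, the elements $t_1,\dots,t_d$ are algebraically
independent over $K$ and $F$ is separable algebraic over $K(t_1,\dots,t_d)$.
\end{itemize}

We can now state the two auxiliary results.

\begin{prop}[sums of $p$-th powers]\label{powers}
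Suppose that $K$ has characteristic $p>0$ and that $\wh K/K$ is separable. Let
$a_1,\dots,a_m\in K$ be linearly independent over $K^p$. Then there is
$c\in\Gamma^+$ such that
\[
v(a_1z_1^p+\dots+a_mz_m^p)\leq p\,v(z_j)+c
\qquad\text{for all $z\in K^m$ and all $j$.}
\]
\end{prop}

\begin{prop}[lifting]\label{lifting}
Suppose that $R$ is Henselian. Let $I\subset K[T]$ be a prime ideal such that
$\Frac(K[T]/I)$ is separable over $K$. Then there are a system $P$ of elements
of $I$ and a polynomial $g\in K[T]\smallsetminus I$ with the following property.
If $x\in R^n$ and $\beta\in\Gamma^+$ satisfy
\[
v(g(x))<\beta\qquad\text{and}\qquad v(P(x))\geq2\beta,
\]
then $I$ has a zero $y\in R^n$ with $v(y-x)\geq\beta$.
\end{prop}

\subsection{Proof of Theorem \ref{main} (from Propositions \ref{powers} and
\ref{lifting})}
By Lemma \ref{reduction}, it suffices to show that there is no bad system.
Suppose that there is one. As $K[T]$ is Noetherian, we can choose a bad system
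$f=(f_1,\dots,f_r)$ whose ideal $I\subset K[T]$ is maximal among the ideals
generated by bad systems.

Say that an assertion about $(x,\alpha)$ holds \emph{eventually} if it holds on
$E(f,\mu)$ for some gauge $\mu$. Finitely many assertions which hold eventually
are true together on a single $E(f,\mu)$, as one sees by adding their gauges.
This set is nonempty, because $f$ is bad.

\begin{sublem}\label{dichotomy}
Let $g\in K[T]$.
\begin{itemize}
\item[\textup{(a)}] If $g\in I$, then for every gauge $\lambda$ we have
$v(g(x))\geq\lambda(\alpha)$ eventually.
\item[\textup{(b)}] If $g\notin I$, then for some gauge $\lambda$ we have
$v(g(x))<\lambda(\alpha)$ eventually.
\end{itemize}
\end{sublem}

\begin{proof}
(a) Write $g=\sum q_if_i$, and choose $c\in\Gamma^+$ such that all coefficients
of the $q_i$ have valuation at least $-c$. Then $v(g(x))\geq v(f(x))-c$ for all
$x\in R^n$, so the inequality holds on $E(f,\lambda+c)$.

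(b) By maximality the system $(f,g)$ is good, so $E((f,g),\lambda)$ is empty for
some $\lambda$. A pair $(x,\alpha)\in E(f,\lambda)$ with
$v(g(x))\geq\lambda(\alpha)$ would belong to this empty set. So
$v(g(x))<\lambda(\alpha)$ on $E(f,\lambda)$.
\end{proof}

\noindent\emph{Step 1: the ideal $I$ is prime.}
Since $\Gamma\neq0$, there is a gauge with positive values, so $1\notin I$ by
(a). Let $g,g'\notin I$, and let $\lambda,\lambda'$ be the gauges given by (b).
Then $v(g(x)g'(x))<(\lambda+\lambda')(\alpha)$ eventually, so $gg'\notin I$ by
(a).

\medskip
\noindent\emph{Step 2: the field $\Frac(K[T]/I)$ is separable over $K$.}
We may assume that $K$ has characteristic $p>0$. Let $a_1,\dots,a_m\in K$ be
linearly independent over $K^p$, and let $g_1,\dots,g_m\in K[T]$, with
$g_j\notin I$ for some $j$. By (S1), after clearing denominators, what we must
show is that $g=\sum a_ig_i^p$ is not in $I$. Let $\lambda$ be the gauge given
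by (b) for $g_j$. By Proposition \ref{powers}, we have eventually
\[
v(g(x))\leq p\,v(g_j(x))+c<p\lambda(\alpha)+c .
\]
Since $p\lambda+c$ is a gauge, (a) shows that $g\notin I$.

\medskip
\noindent\emph{Step 3: conclusion.}
By Steps 1 and 2, Proposition \ref{lifting} applies to $I$ and provides $P$ and
$g$. Let $\lambda$ be the gauge given by (b) for $g$, and apply (a) to the
members of $P$ with the gauge $2\lambda$. We find a pair $(x,\alpha)$ in some
$E(f,\mu)$ such that
\[
v(g(x))<\lambda(\alpha)\qquad\text{and}\qquad v(P(x))\geq2\lambda(\alpha).
\]
So $f$ has a zero $y\in R^n$ with $v(y-x)\geq\lambda(\alpha)\geq\alpha$. This
contradicts the definition of $E(f,\mu)$.\qed

\section{Proof of Propositions \ref{powers} and \ref{lifting}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{powers}}
Put $L(z)=\sum a_iz_i^p$; this is an additive function of $z$. We use induction
on $m$, the case $m=1$ being clear. It is enough to find a constant for each $j$
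separately, and by symmetry we may take $j=m$. The inequality is trivial if
$z_m=0$, and is unchanged when $z$ is multiplied by an element of $K^\times$. So
we must show that $v(L(z))$ is bounded above by an element of $\Gamma$ on the
hyperplane $z_m=1$.

If it is not, choose for each $\gamma\in\Gamma$ a point $z(\gamma)$ of this
hyperplane with $v(L(z(\gamma)))\geq\gamma$. The difference of two such points
has last coordinate $0$. Hence, if $c'$ is the constant for
$a_1,\dots,a_{m-1}$,
\[
p\,v\bigl(z(\gamma)-z(\gamma')\bigr)+c'\;\geq\;
v\bigl(L(z(\gamma))-L(z(\gamma'))\bigr)\;\geq\;\min(\gamma,\gamma').
\]
Thus $(z(\gamma))_{\gamma\in\Gamma}$ is a Cauchy net. Its limit $z\in\wh K^m$
satisfies $z_m=1$ and $L(z)=0$. The $a_i$ are therefore linearly dependent over
$\wh K^p$, which contradicts (S1).\qed

\subsection{Proof of Proposition \ref{lifting}}
The Henselian property says that, for any polynomial in $R[Y]$, a simple root of
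its reduction in the residue field lifts to a root in $R$
\cite[Theorem 4.1.3]{EP}. We use it in the following familiar form.

\begin{sublem}\label{hensel}
Let $Q\in R[Y]$, $a\in R$ and $\beta\in\Gamma^+$ satisfy $v(Q'(a))<\beta$ and
$v(Q(a))\geq2\beta$. Then $Q$ has a root $b\in R$ with $v(b-a)\geq\beta$.
\end{sublem}

\begin{proof}
We may assume $Q(a)\neq0$. Put $s=Q(a)/Q'(a)$, so that $v(s)>\beta$. By Taylor
expansion,
\[
\frac{Q(a+sY)}{Q(a)}=1+Y+\frac{Q(a)}{Q'(a)^2}\,Y^2S(Y)
\qquad\text{with }S\in R[Y].
\]
This polynomial reduces to $1+Y$, so it has a root $u\in R$. Take $b=a+su$.
\end{proof}

Let $t_i$ be the class of $T_i$ modulo $I$, and number the variables as in (S2).
For $j>d$, clearing denominators in the minimal polynomial of $t_j$ over
$K(t_1,\dots,t_d)$ gives a polynomial
\[
P_j\in I\cap R[T_1,\dots,T_d,T_j]\qquad\text{with}\qquad
\partial P_j/\partial T_j\notin I .
\]
Let $P=(P_{d+1},\dots,P_n)$, and let $J\subset I$ be the ideal of $K[T]$ that it
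generates.

The ideal $I$ is a minimal prime over $J$. Indeed, every prime between $J$ and
$I$ meets $K[T_1,\dots,T_d]$ only in $0$. It therefore comes from a prime of the
algebra $K(T_1,\dots,T_d)[T_{d+1},\dots,T_n]/(P)$, which is finite over
$K(T_1,\dots,T_d)$ and so has no strict inclusions between primes. We can thus
choose $h\in R[T]\smallsetminus I$ lying in the finitely many other minimal
primes over $J$. Every zero of $P$ at which $h$ does not vanish is then a zero
of $I$. Put
\[
g=h\prod_{j>d}\frac{\partial P_j}{\partial T_j}\;\notin\; I .
\]

Now let $x$ and $\beta$ be as in the statement. The factors of $g$ lie in
$R[T]$, so each of them has valuation less than $\beta$ at $x$. For $j\leq d$
put $y_j=x_j$. For $j>d$, Lemma \ref{hensel} with $a=x_j$ gives a root
$y_j\in R$ of $P_j(x_1,\dots,x_d,Y)$ such that $v(y_j-x_j)\geq\beta$. Then
$P(y)=0$ and $v(y-x)\geq\beta$. Finally,
\[
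v\bigl(h(y)-h(x)\bigr)\geq\beta>v(h(x)),
\]
so $h(y)\neq0$, and $y$ is a zero of $I$.\qed

\end{document}
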